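\documentclass{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\def\Q{\mathbb{Q}}
\def\Z{\mathbb{Z}}
\def\cR{\mathcal{R}}
\def\cO{\mathcal{O}}
\def\gp{\mathfrak{p}}
\def\gD{\mathfrak{D}}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{TheoremA}{Theorem A}
\newtheorem*{Conjecture}{Conjecture}

\begin{document}

\title{Number of solutions to $Ax^q+B=Ck^n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For relatively prime integers $D$ and $k>1$, the generalized Ramanujan--Nagell equation $x^2+D=k^n$ has $O((\log 2\omega(k))^6)$ solutions in positive integers $(x,n)$, where $\omega(k)$ is the number of distinct primes dividing $k$ and the implied constant is absolute. Earlier bounds independent of $D$ are exponential in $\omega(k)$. A bound of the same form, uniform in $A$, $B$, and $C$, holds for the solutions to $Ax^q+B=Ck^n$ with $k^n\ge |C|$, for each fixed $q\ge2$.
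\end{abstract}

\maketitle

\section{Introduction}

We ask how many solutions in positive integers $x$ and $n$ the equation
\begin{equation}\label{main}
Ax^q+B=Ck^n
\end{equation}
can have, where $q\ge2$, $k\ge 2$, and $A$, $B$, $C$ are nonzero integers with $\gcd(B,k)=1$. This is Pillai's equation with one base and one exponent unknown. For $q=2$ it is the generalized Ramanujan--Nagell equation, whose large literature is surveyed in \cite{LS}.

When $k$ is prime, the classical cases have small absolute bounds, due to Beukers \cite{Beu}, Bugeaud and Shorey \cite{BS}, Bauer and Bennett \cite{BB}, and others. For composite $k$, all the general bounds of which we are aware either depend on the constant term or are exponential in $\omega(k)$, the number of distinct primes dividing $k$. For $x^2-D=k^n$, with $D$ a positive nonsquare and $\gcd(2D,k)=1$, Chen and Le obtained $3\cdot2^{\omega(k)-1}+1$ when $\max(D,k)$ is large, Le obtained $2^{\omega(D)+1}+1$, and He and Togb\'e obtained $6\log(3.2D)/\log k+8$ (see \cite[Section 2.2]{LS}). For $q\ge3$, Evertse's theorem on Thue--Mahler equations \cite{Ev} gives a bound exponential in $\omega(Ck)$. For $q=2$ and positive coefficients, the standard result is the following.

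\begin{TheoremA}[\cite{BS}]
Let $D_1$ and $D_2$ be relatively prime positive integers, and let $k>1$ be odd and prime to $D_1D_2$. Apart from explicitly described exceptions, $D_1x^2+D_2=k^n$ has at most $2^{\omega(k)-1}$ solutions $(x,n)$.
\end{TheoremA}

It is helpful to recall where the power of 2 comes from. Each solution determines a factorization of $k$ into conjugate ideals of $\Q(\sqrt{-D_1D_2})$. Equivalently, once one solution $x_0$ is fixed, any other solution $x$ determines a sign $x/x_0\equiv\pm1$ at each prime dividing $k$. The theorem on primitive divisors \cite{BHV} allows one solution for each factorization, and there are $2^{\omega(k)-1}$ factorizations.

The same factor appeared in Le's bound for the number of solutions to $a^x+b^y=c^z$ with $c$ odd. Scott and Styer \cite{ScSt} removed it and obtained the bound 2; Miyazaki and Pink \cite{MP} later treated all $c$. The argument of \cite{ScSt} works because the residues which determine the signs lie in a group generated modulo $c$ by $-1$ and one other element. In \eqref{main} the base $x$ is unknown, and no such restriction is available.

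We therefore study $M+1$ solutions together. If their exponents are close, they give a rational point on a cover of degree $q^M$ of a line. Each prime dividing $k$ places this point near one branch of the cover. Once $M$ is a little larger than $\log\omega(k)/\log q$, most branches are unused, and Runge's method produces a polynomial relation among the solutions. The difficulty is to make this relation yield a contradiction. To do so we regard a power $K$ of $k$ as the value of an indeterminate $X$. The relation then defines a curve over the $X$-line, and on this curve we construct a second relation. Its norm is a nonzero polynomial in $X$ which vanishes at $K$ but has Mahler measure less than $K$, which is impossible. This leads to:

\begin{theorem}
For each $q\ge2$ there is an effectively computable constant $c(q)$ with the following property. If $k\ge2$ and $A$, $B$, $C$ are nonzero integers with $\gcd(B,k)=1$, then \eqref{main} has at most
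$$c(q)\,\bigl(\log 2\omega(k)\bigr)^6$$
solutions in positive integers $(x,n)$ with $k^n\ge|C|$.

In particular, for any $D$ prime to $k$, of either sign, $x^2+D=k^n$ has $O((\log\log 3k)^6)$ solutions, with an absolute implied constant.
\end{theorem}

(The condition $k^n\ge |C|$ excludes at most $\log|C|/\log k$ solutions. In the classical cases $C=1,2,4$ it excludes at most one.)

Several ingredients of the proof are borrowed. Lemma 1 is the usual hypergeometric argument, as in \cite{Beu}. Lemmas 3 and 5 use Runge's method \cite{Ru} at several places, as in Bombieri \cite{Bo}. Combining several squares into one point on a curve is familiar from the work of Bombieri, Granville, and Pintz \cite{BGP} on arithmetic progressions. Lemma 7 is in the spirit of the height comparisons on curves in \cite{Bo} and \cite{Ha}.

\section{Proof of Theorem 1}

In this section a solution means a solution to \eqref{main} in positive integers with $k^n\ge|C|$. It is determined by $n$. Implied constants are effectively computable and depend only on $q$. We will use the facts that $q^{2j}\binom{r/q}{j}$ is an integer for $r\in\Z$, and that $\sum_j\bigl|\binom{r/q}{j}\bigr|\le 2$ for $0\le r<q$.

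The proof consists of nine lemmas. Lemma 1 confines $n$ to a bounded number of intervals $[N,2N]$, Lemmas 2 to 8 rule out a certain configuration of $q$-th powers, and Lemma 9 uses this to count the solutions in one interval.

\begin{lemma}
Every solution except possibly the least satisfies $|B|\le k^{5n}$. The exponents $n$ of the solutions satisfying this inequality lie in $O(1)$ intervals of the form $[N,2N]$ with $N\ge1$.
\end{lemma}

\begin{proof}
Let $(x_1,n_1)$ and $(x_2,n_2)$ be solutions with $n_1<n_2$. If $|C|k^{n_2}>|B|/2$, then $|B|<2k^{2n_2}$. Otherwise $|A|x_2^q\ge|B|/2$, and
$$k^{2n_2}\ge |C|k^{n_2}>|A|\,|x_2^q-x_1^q|\ge|A|x_2^{q-1}\ge(|B|/2)^{1/2}.$$
In both cases $|B|\le k^{5n_2}$.

Let $c_0$ be a large constant, and put $n^*=\log\max(|B|,|C|,c_0)/\log k$. A solution with $|B|\le k^{5n}$ has $n\gg n^*$. So it suffices to show that two solutions with $100n^*\le n_1<n_2$ and $n_1\equiv n_2\bmod q$ satisfy $\lambda=n_2/n_1<25$.

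Put $Y=k^{n_1}$, $u_i=B/(Ck^{n_i})$, $\delta=(n_2-n_1)/q$, and $\alpha=-1/q$. Then
$$\rho=\frac{x_2}{k^\delta x_1}=(1-u_1)^{\alpha}(1-u_2)^{-\alpha}=(1-u_1)^\alpha+O(|u_2|).$$
Let $r=\lceil\lambda/4\rceil$ and $r'\in\{3r,3r+1\}$. The classical Pad\'e polynomials
\begin{align*}
P_{r'}(z)&=\sum_{j=0}^{r'}\binom{r+\alpha}{j}\binom{r+r'-j}{r}(-z)^j,\\
Q_{r'}(z)&=\sum_{j=0}^{r}\binom{r'-\alpha}{j}\binom{r+r'-j}{r'}(-z)^j
\end{align*}
have the property that $P_{r'}-(1-z)^\alpha Q_{r'}$ is divisible by $z^{r+r'+1}$. The polynomial $P_{3r+1}Q_{3r}-P_{3r}Q_{3r+1}$ has degree exactly $4r+1$ and is divisible by $z^{4r+1}$, so it does not vanish at $u_1$. Hence we can choose $r'$ so that $\Omega=P_{r'}(u_1)-\rho Q_{r'}(u_1)\ne0$.

Since $\delta\le 2rn_1$, the number $x_1(q^2CY)^{r'}\Omega$ is an integer. The coefficients of $P_{r'}$ and $Q_{r'}$ are at most $e^{O(r)}$ in absolute value. For large $c_0$, the maximum principle on $|z|\le1/2$ therefore gives
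$$|\Omega|\le e^{O(r)}\bigl(|u_1|^{4r}+|u_2|\bigr)\le Y^{0.01r-0.99\lambda}.$$
Also $x_1\le Y$ and $q^2|C|Y\le Y^{1.02}$. Thus
$$0\le1+1.02(3r+1)+0.01r-0.99\lambda\le5.09-0.22\lambda,$$
and $\lambda<25$.
\end{proof}

We now describe the configuration to be ruled out. For a polynomial $f$, let $\|f\|$ be the sum of the absolute values of its coefficients. Let $K$, $L$, $M$, $d$ be positive integers, and put $R=q^M$. Let $f_1,\dots,f_M\in\Z[X]$ be distinct nonzero polynomials of degree at most $d$, and let $\ell\ge\log\max(L,\|f_1\|,\dots,\|f_M\|)$. In Lemmas 2 to 7 we assume that there are nonzero integers $T$, $U$ and rational numbers $\eta_1,\dots,\eta_M$ with
\begin{equation}\label{config}
K^L\mid T,\quad\gcd(U,K)=1,\quad|T|,|U|\le K^{12L},\quad \eta_i^q=1+f_i(K)\frac TU,
\end{equation}
and that
\begin{equation}\label{sizes}
R\ge cM\omega(K),\qquad L\ge cMd,\qquad\log K\ge cM^2R\ell .
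\end{equation}
Here $c$ is a sufficiently large integer depending only on $q$. Through Lemma 8, implied constants are independent of $c$. Note that $\ell\ge\log(cMd)$.

Define
$$\cR=\Q[X,t,y_1,\dots,y_M]\big/\bigl(y_i^q-1-f_i(X)t:\ 1\le i\le M\bigr).$$
This ring is free over $\Q[X,t]$ on the $R$ monomials $y^I=y_1^{I_1}\cdots y_M^{I_M}$ with $0\le I_i<q$. The polynomials $1+f_it$ have distinct zeros in $t$. Hence $\cR$ is a domain, and its equations define a smooth, absolutely irreducible affine curve over $\Q(X)$. Let $\Gamma$ be the smooth completion of this curve. It has degree $R$ over the $t$-line and is branched over $M+1$ points, so its canonical divisor has degree less than $MR$.

Let $\cR(a,b)$ be the $\Q$-span of the monomials $t^jX^iy^I$ with $j\le a$ and $i\le b$. We call $F\in\cR$ \emph{integral} if its coefficients in these monomials are integers, and we define $\|F\|$ using the same coefficients. Let $\phi:\cR\to\Q$ be the homomorphism $X\mapsto K$, $t\mapsto T/U$, $y_i\mapsto\eta_i$. Write $v_p$ for the $p$-adic valuation.

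\begin{lemma}
If $F$ is integral, then $\phi(F)\in\Z[1/U]$. Suppose in addition that $F\in\cR(a,aL)$ with $a\ge M$, that $\|F\|\le K$, and that $v_p(\phi(F))\ge27aL\,v_p(K)$ for every prime $p\mid K$. Then $\phi(F)=0$.
\end{lemma}

\begin{proof}
For $0\le j<q$ we have $(U\eta_i^j)^q=U^{q-j}(U+f_i(K)T)^j$. So $U\eta_i^j$ is an integer of absolute value at most $K^{12L}(1+e^\ell K^d)\le K^{13L}$. This proves the first assertion. Under the further hypotheses, $U^{a+M}\phi(F)$ is an integer divisible by $K^{27aL}$, and its absolute value is at most $K^{1+13aL+13ML}<K^{27aL}$.
\end{proof}

A \emph{branch} is an $M$-tuple $\sigma=(\sigma_1,\dots,\sigma_M)$ of $q$-th roots of unity. For $F=\sum F_{j,I}(X)t^jy^I$, let $F^\sigma$ be the power series in $t$ obtained by replacing each $y_i$ by $\sigma_i$ times the binomial series $(1+f_it)^{1/q}$. Consider the condition
\begin{equation}\label{branch}
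F^\sigma\equiv0\bmod t^\mu .
\end{equation}
Multiply by $q^{2\mu}$ and expand in a basis of $\Z[\zeta_q]$. Then \eqref{branch} becomes a system of at most $q\mu$ linear equations in the $F_{j,I}$. The coefficients of these equations lie in $\Z[X]$, have degree at most $\mu d$, and have norm $\|\cdot\|$ at most $e^{O(\mu\ell+M)}$.

\begin{lemma}
There is a nonzero integral $F\in\cR(0,54Md)$ with $\log\|F\|\ll M\ell$ and $\phi(F)=0$.
\end{lemma}

\begin{proof}
Let $p\mid K$, and embed $\Q(\zeta_q)$ in $\overline{\Q}_p$. We have $v_p(T/q^2)\ge Lv_p(K)/2$, so the binomial series converge at $X=K$, $t=T/U$. Hence there is a branch $\sigma(p)$ such that, for every $F$, the series $F^{\sigma(p)}$ converges there to $\phi(F)$.

Take $\mu=54M$, and impose \eqref{branch} on $F\in\cR(0,\mu d)$ for each of these branches. There are $R(\mu d+1)$ unknown coefficients and at most $q\mu\,\omega(K)(2\mu d+1)$ equations over $\Z$. By \eqref{sizes}, the unknowns are at least twice as numerous as the equations. Siegel's lemma gives a nonzero integral solution with $\log\|F\|\ll M\ell$.

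The series $F^{\sigma(p)}$ is a power series in $t/q^2$ with coefficients in $\Z[\zeta_q][X]$, so $v_p(\phi(F))\ge\mu Lv_p(K)/2$. Lemma 2 with $a=M$ gives $\phi(F)=0$.
\end{proof}

Fix this $F$. For a nonzero polynomial $G$ in one or two variables, let $h(G)$ be its logarithmic Mahler measure, that is, the mean of $\log|G|$ on the unit torus. It is additive on products and nonnegative on polynomials with integer coefficients. In particular,
\begin{equation}\label{mahler}
0\ne\Delta\in\Z[X]\ \text{ and }\ \Delta(K)=0\quad\Longrightarrow\quad h(\Delta)\ge\log K .
\end{equation}

Let $\gp$ be a prime ideal of $\cR$ which is minimal over $F$ and contained in $\ker\phi$. Then $\cR/\gp$ has dimension one. Let $E$ be its field of fractions. Since $\cR$ is finite over $\Q[X,t]$, the ideal $\gp\cap\Q[X,t]$ is generated by an irreducible $G_0\in\Z[X,t]$. Let $\kappa$ be the degree of $E$ over the function field of the curve $G_0=0$, and put
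$$G=G_0^\kappa,\qquad s=\deg_tG,\qquad\tau=\deg_XG .$$
Let $g\in\Z[X]$ be the coefficient of $t^s$ in $G$.

\begin{lemma}
We have $1\le s\le MR$, \ $\tau\ll MRd$, \ $h(G)\ll MR\ell$, and $g(K)\ne0$.
\end{lemma}

\begin{proof}
In the basis $y^I$, multiplication by $F$ is given by a matrix over $\Z[X,t]$ whose entries have degree at most $M$ in $t$ and at most $55Md$ in $X$. Its determinant is
$$\mathcal N=\prod_\sigma F(X,t,\sigma_1y_1,\dots,\sigma_My_M)\ne0 .$$
On $|X|=|t|=1$ we have $|y^I|\le(1+e^\ell)^M$, so $h(\mathcal N)\ll MR\ell$. Over the function field of $G_0=0$, the cokernel of the matrix maps onto $E$, so the matrix has corank at least $\kappa$. Hence $G\mid\mathcal N$ in $\Z[X,t]$, which gives the three upper bounds.

By Jensen's formula, $h(g)\le h(G)<\log K$, so $g(K)\ne0$ by \eqref{mahler}. Since $G(K,T/U)=0$, we have $G\neq g$, so $s\ge1$.
\end{proof}

Thus $E$ has degree $s$ over $\Q(X)$, and $G/g$ is the characteristic polynomial of $t$. Also $t\ne0$ in $E$, because $\phi(t)\ne0$. The divisors of zeros and poles $(X)_0$, $(X)_\infty$ on $E$ have degree $s$ over $\Q$. The divisors $(t)_0$, $(t)_\infty$ have degree $\tau$, which may be zero. From the defining equations of $\cR$, the poles in $E$ of an element of $\cR(a,b)$ are bounded by
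\begin{equation}\label{poles}
(a+M)(t)_\infty+(b+Md)(X)_\infty .
\end{equation}
Put
$$\theta=\tau+Ls,\qquad\gD=\min\{(t)_0,\ L(X)_0\},$$
the minimum being taken place by place. The number $\phi(t)$ is divisible by $K^L$. The next lemma shows that the function $t$ on $E$ has no comparable divisibility by $X^L$.

\begin{lemma}
We have $\deg\gD\le\theta/200$.
\end{lemma}

\begin{proof}
Suppose not. Since $\deg\gD\le\tau$, Lemma 4 gives $Ls<200\tau\ll MRd$, so that
\begin{equation}\label{smalls}
s\ll R/c .
\end{equation}
At each place in the support of $\gD$, both $X$ and $t$ vanish. Embed the completion at this place in a field of Laurent series over $\overline\Q$. There we have $y_i=\sigma_i(1+f_it)^{1/q}$ for some branch $\sigma$. Let $\Sigma$ be the set of branches so obtained, one for each place, so that $|\Sigma|\le s$.

Take $\mu=600M$. Let $\mathcal L$ be the $\Q(X)$-space of all
$$H=\sum_{j\le2M}\sum_IH_{j,I}\,t^jy^I,\qquad H_{j,I}\in\Q(X),$$
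such that $H^\sigma\equiv0\bmod t^\mu$ for every $\sigma\in\Sigma$. We claim that $\mathcal L$ maps onto $E$.

The points $t=0$, $y=\sigma$ with $\sigma\in\Sigma$, together with their conjugates, form a divisor $\mathfrak Q$ on $\Gamma$ of degree at most $qs$. The ideal $\gp$ defines a closed point of degree $s$ on the affine part of $\Gamma$, with residue field $E$. It lies outside $\mathfrak Q$, since $t\ne0$ in $E$. Let $\mathfrak P$ be the divisor of poles of $t$ on $\Gamma$.

The Riemann--Roch space of $2M\mathfrak P-\mu\mathfrak Q$ is contained in $\mathcal L$. Indeed, an element of this space has the form $\sum_IH_I(t)y^I$. Averaging over the automorphisms $y_i\mapsto\sigma_iy_i$ shows that each summand has poles bounded by $2M\mathfrak P$, so $\deg_t H_I\le2M$. By \eqref{smalls},
$$\deg(2M\mathfrak P-\mu\mathfrak Q)-s\ge2MR-(q\mu+1)s\ge MR,$$
which exceeds the canonical degree. The claim follows from the Riemann--Roch theorem.

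The space $\mathcal L$ is defined by at most $q\mu s$ independent equations whose coefficients are polynomials of degree at most $\mu d$. Therefore
$$\dim_\Q\bigl(\mathcal L\cap\cR(2M,b)\bigr)\ge(b+1)\dim\mathcal L-q\mu^2ds .$$
The kernel of $\mathcal L\to E$ has dimension $\dim\mathcal L-s$, so it projects injectively onto some set of that many coordinates. Its intersection with $\cR(2M,b)$ therefore has dimension at most $(b+1)(\dim\mathcal L-s)$ over $\Q$.

Taking $b=q\mu^2d$, we obtain $H\in\mathcal L\cap\cR(2M,b)$ which is nonzero in $E$. Its divisor of zeros is at least $\mu\gD$. By \eqref{poles},
$$\deg\gD\le\frac{3M\tau+(q\mu^2+M)ds}{\mu}=\frac{\tau}{200}+O(Mds)\le\frac{\theta}{200},$$
where the last step uses $L\ge cMd$. This is a contradiction.
\end{proof}

Let $V(a,b)$ be the image of $\cR(a,b)$ in $E$. From here on, dimensions are taken over $\Q$. The constant field of $E$ has degree at most $s$, so the functions in $E$ with poles bounded by an effective divisor $\mathfrak A$ form a space of dimension at most $\deg\mathfrak A+s$.

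\begin{lemma}
If $a\ge M$ and $b\ge L$, then $|\dim V(a,b)-a\tau-bs|\le M\theta$.
\end{lemma}

\begin{proof}
The upper bound follows from \eqref{poles}, since $Md+1\le L$.

For the lower bound we work on $\mathbb P^1\times\mathbb P^1$. The sections of $\cO(a,b)$ are the polynomials of degree at most $a$ in $t$ and at most $b$ in $X$. Since $55Md\le L$, the matrix in the proof of Lemma 4 gives an exact sequence
$$0\to\cO(-M,-L)^R\to\cO^R\to\mathcal W\to0,$$
where the support of $\mathcal W$ has dimension one. Regard $E$ as a constant sheaf on the closure of the curve $G_0=0$. Let $\mathcal M$ be the image of the map $\cO^R\to E$ which sends the basis vectors to the $y^I$. It is a coherent sheaf of rank $\kappa$ on that curve, so
$$\chi(\mathcal M(a,b))=\chi(\mathcal M)+a\tau+bs .$$
Since $F=0$ in $E$, there is an exact sequence $0\to\mathcal I\to\mathcal W\to\mathcal M\to0$.

For $a\ge M$ and $b\ge L$, the sheaves $\cO(a,b)$ and $\cO(a-M,b-L)$ have no higher cohomology. Hence $\cR(a,b)$ maps onto $H^0(\mathcal W(a,b))$, and both $H^1(\mathcal W(a,b))$ and $H^1(\mathcal M(a,b))$ vanish. It follows that
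$$\dim V(a,b)-a\tau-bs=\chi(\mathcal M)-\dim H^1(\mathcal I(a,b)).$$
Multiplication by a general section of $\cO(1,0)$ or $\cO(0,1)$ has kernel and cokernel of finite support on $\mathcal I(a,b)$, and so is surjective on $H^1$. Thus the right side is nondecreasing in $a$ and in $b$. Comparing with $(a,b)=(M,L)$, we get
$$\dim V(a,b)-a\tau-bs\ge-M\tau-Ls\ge-M\theta. \qedhere$$
\end{proof}

For Lemma 7 we need the following form of Siegel's lemma, which is the theorem of Bombieri and Vaaler \cite{BV} combined with Hadamard's inequality. Let $\mathcal V$ be a subspace of $\Q^N$ such that $\mathcal V\otimes\overline\Q$ is defined by $r$ independent linear forms with algebraic coefficients, each form having absolute logarithmic Weil height at most $h_0$. Then $\mathcal V$ has a basis of integer vectors $\mathbf v_i$ with
\begin{equation}\label{BV}
\sum_i\log|\mathbf v_i|_\infty\le r\bigl(h_0+\tfrac12\log N\bigr).
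\end{equation}

\begin{lemma}
There is an integral $P\in\cR(7M,7ML)$ such that
$$P\notin\gp,\qquad\phi(P)=0,\qquad\log\|P\|\ll M\bigl(\ell+h(G)/s\bigr).$$
\end{lemma}

\begin{proof}
Put $a=7M$ and $\nu=27a=189M$. Let $\mathcal V$ be the space of triples
$$(P,Q_1,Q_2)\in\cR(a,aL)\oplus\cR(a,(a+\nu)L)\oplus\cR(a+\nu,aL)$$
for which
\begin{equation}\label{second}
P-t^\nu Q_1-X^{\nu L}Q_2\in\gp .
\end{equation}

We first show that many such triples have $P\notin\gp$. The spaces
$$V(a,aL),\qquad W_1=t^\nu V(a,(a+\nu)L),\qquad W_2=X^{\nu L}V(a+\nu,aL)$$
all lie in $W=V(a+\nu,(a+\nu)L)$. Lemma 6 gives
$$\dim W\le(a+\nu+M)\theta,\qquad\dim W_1+\dim W_2\ge(2a+\nu-2M)\theta .$$
Let $\mathfrak A=(a+M)(t)_\infty+(aL+Md)(X)_\infty$. If $w\in W_1\cap W_2$, then by \eqref{poles} the poles of $w/(t^\nu X^{\nu L})$ are bounded both by $\mathfrak A+\nu L(X)_0$ and by $\mathfrak A+\nu(t)_0$. They are therefore bounded by $\mathfrak A+\nu\gD$. By Lemma 5,
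$$\dim(W_1\cap W_2)\le(a+M)\theta+\nu\theta/200\le(a+2M)\theta .$$
So $W_1+W_2$ has codimension at most $5M\theta$ in $W$. Since $\dim V(a,aL)\ge6M\theta$, the map $\mathcal V\to E$ sending a triple to $P$ has rank at least $M\theta$. Hence every basis of $\mathcal V$ contains at least $M\theta$ triples with $P\notin\gp$.

Next we find equations of small height for $\mathcal V$. Let $p$ be a large prime, and let $\zeta$ run through the primitive $p$-th roots of unity. The polynomial $\prod_\zeta G(\zeta,t)\in\Z[t]$ has degree $(p-1)s$. The function $X\mapsto h(G(X,\cdot))$ is continuous on the unit circle and has mean $h(G)$. So, for large $p$, this polynomial has logarithmic Mahler measure at most $(p-1)(h(G)+1)$. One of its roots, say $t_1$, therefore has logarithmic Weil height at most $(h(G)+1)/s$.

The corresponding point $(\zeta,t_1)$ of $G_0=0$ lifts to an algebraic point of the curve defined by $\gp$. Varying $p$ and taking conjugates, we obtain an infinite Galois-stable set of such points. An element of $\cR$ lies in $\gp$ if and only if it vanishes at all of them. So $\mathcal V\otimes\overline\Q$ is defined by the linear forms obtained by evaluating the left side of \eqref{second} at these points. At most $\dim W\ll M\theta$ of these forms are needed.

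Their coefficients are numbers $\pm t_1^j\zeta^iy^I$ with $j\le a+\nu$. At each place these have absolute value at most $\max(1,|t_1|)^{a+\nu+M}$, with an extra factor $(1+e^\ell)^M$ at the infinite places. Thus each form has height $O(M(\ell+h(G)/s))$. The logarithm of the number of unknowns is $O(M+\ell)$.

By \eqref{BV}, $\mathcal V$ has a basis of integer vectors with
$$\sum_i\log|\mathbf v_i|_\infty\ll M\theta\cdot M\bigl(\ell+h(G)/s\bigr).$$
All the summands are nonnegative, and at least $M\theta$ of the vectors have $P\notin\gp$. The smallest of these gives the stated bound for $\|P\|$. By Lemma 4 and \eqref{sizes}, $\|P\|\le K$. Finally, $\gp\subset\ker\phi$, so
$$\phi(P)=(T/U)^\nu\phi(Q_1)+K^{\nu L}\phi(Q_2)\in K^{27aL}\,\Z[1/U].$$
Lemma 2 now gives $\phi(P)=0$.
\end{proof}

\begin{lemma}
If $c$ is sufficiently large, then \eqref{config} and \eqref{sizes} cannot both hold.
\end{lemma}

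\begin{proof}
Suppose they hold, and take $P$ from Lemma 7. Let $t_j$ and $P_j$, for $1\le j\le s$, be the images of $t$ and $P$ under the embeddings of $E$ over $\Q(X)$. Put
$$\Delta=g^{8M}\prod_{j=1}^sP_j,$$
a nonzero element of $\Q(X)$.

Consider an absolute value on $\overline{\Q(X)}$ extending the one defined by an irreducible element of $\Z[X]$. We have $|P_j|\le\max(1,|t_j|)^{8M}$, and Gauss's lemma gives $|g|\prod_j\max(1,|t_j|)=1$. Hence $\Delta\in\Z[X]$.

For transcendental complex $X$ on the unit circle, we have instead
$$|P_j|\le\|P\|(1+e^\ell)^M\max(1,|t_j|)^{8M}.$$
Taking means and using Jensen's formula with Lemmas 4 and 7, we obtain
\begin{equation}\label{hDelta}
h(\Delta)\le8Mh(G)+s\log\|P\|+O(sM\ell)\ll M^2R\ell .
\end{equation}

Since $g(K)\ne0$, the ring $(\cR/\gp)\otimes_{\Q[X]}\Q[X]_{(X-K)}$ is free of rank $s$ over the local ring $\Q[X]_{(X-K)}$. The homomorphism $\phi$ extends to it and sends $P$ to zero. So $P$ is not a unit of this ring, and its norm vanishes at $X=K$. Thus $\Delta(K)=0$. By \eqref{mahler} and \eqref{hDelta}, $\log K\ll M^2R\ell$, which contradicts \eqref{sizes}.
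\end{proof}

We now fix $c$ as in Lemma 8 and return to \eqref{main}. Let $M$ be the least positive integer for which $R=q^M\ge cM\omega(k)$. Since $k\ge(\omega(k)+1)!$, we have
\begin{equation}\label{MR}
M\ll\log2\omega(k),\qquad R\ll M\omega(k)\ll\log k .
\end{equation}

\begin{lemma}
Let $N\ge1$ and $N'=N/(4cM)$. There are $O(M^5)$ solutions with $|B|\le k^{5n}$ and $N\le n\le N+N'$.
\end{lemma}

\begin{proof}
Let $(x_i,n_i)$, for $0\le i\le M$, be such solutions, with $n_0<n_1<\dots<n_M$. Suppose that integers $m,d\ge1$ and $r,d_1,\dots,d_M\ge0$ satisfy
\begin{equation}\label{approx}
md\le N',\qquad r\le m,\qquad d_i\le d,\qquad|n_i-n_0-md_i|\le r .
\end{equation}
Put
\begin{gather*}
K=k^m,\qquad L=\lfloor(n_0-r)/m\rfloor,\qquad T=Ck^{n_0-r},\qquad U=Ck^{n_0}-B,\\
f_i=k^{r+n_i-n_0-md_i}X^{d_i}-k^r,\qquad\eta_i=x_i/x_0,\qquad\ell=\log2L+2r\log k .
\end{gather*}
Then $f_i(K)T=C(k^{n_i}-k^{n_0})$. So the $f_i$ are distinct and nonzero, and $\eta_i^q=1+f_i(K)T/U$. Since $m\le N'\le n_0/4$, we have $mL\ge n_0/2$. This gives $L\ge cMd$ and $|T|,|U|\le k^{6n_0}\le K^{12L}$.

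Thus \eqref{config} holds. So do the first two inequalities of \eqref{sizes}, since $\omega(K)=\omega(k)$. By Lemma 8, the third must fail:
\begin{equation}\label{fail}
m\log k<cM^2R\,(\log2L+2r\log k).
\end{equation}
Put $J=12cM^2R$, so that $\log J\ll M$. We distinguish two cases.

Suppose first that $N'<2J^{2M+1}$. Then $\log4N\ll M^2$. Take
$$m=\left\lceil\frac{cM^2R\log4N}{\log k}\right\rceil,$$
which is $O(M^4)$ by \eqref{MR}. If $M+1$ of the exponents were congruent modulo $m$, then \eqref{approx} would hold with $r=0$, $d_i=(n_i-n_0)/m$, and $d=d_M$. Since $2L\le4N$, this contradicts \eqref{fail}. So there are at most $mM\ll M^5$ solutions.

Suppose next that $N'\ge2J^{2M+1}$, and that there are $M+1$ solutions. By Dirichlet's approximation theorem, there are integers $1\le d\le J^M$ and $0\le d_i\le d$ with
$$|d(n_i-n_0)/N'-d_i|\le1/J .$$
Take $m=\lfloor N'/d\rfloor$, so that $m\ge J^{M+1}\ge dJ$. Then
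$$|n_i-n_0-md_i|\le\frac{m+1}{J}+d\le\frac{3m}{J},$$
and \eqref{approx} holds with $r=\lfloor3m/J\rfloor$. Here $2cM^2Rr\le m/2$ and $L\le16cMd\le J^{M+1}$. So \eqref{fail} gives
$$J^{M+1}\log2\le m\log k<\frac J6\,(M+2)\log J,$$
which is false. In this case there are at most $M$ solutions.
\end{proof}

An interval $[N,2N]$ is covered by $O(M)$ intervals of the kind treated in Lemma 9. By Lemma 1, the total number of solutions is therefore $O(M^6)$. The first assertion of Theorem 1 follows from \eqref{MR}, and the second follows because $\omega(k)\le\log k/\log2$.

\section{Cases with many solutions}

Known examples have very few solutions. The equation $x^2+7=2^n$ has five. Stiller \cite{St} showed that $x^2+119=15\cdot2^n$ has exactly six, with $n=3,4,5,6,8,15$, and Ulas \cite{Ul} found infinite families of equations with at least five. These examples suggest the following, which we have not proved.

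\begin{Conjecture}
Under the hypotheses of Theorem 1, the number of solutions to \eqref{main} with $k^n\ge|C|$ is bounded in terms of $q$ alone.
\end{Conjecture}

Our method does not reach such a bound, because Lemma 3 needs more branches than there are primes dividing $k$. It also leaves open the conjecture of \cite{ScSt} on the triples for which $a^x+b^y=c^z$ has two solutions.

The uniformity of Theorem 1 allows the coefficients to vary with $k$. For example, the Goormaghtigh equation
$$x^2+x+1=\frac{k^n-1}{k-1}$$
can be written as $(k-1)(2x+1)^2+(3k+1)=4k^n$. So for each $k\ge2$ it has $O((\log2\omega(k))^6)$ solutions $(x,n)$, with an absolute implied constant.

\end{document}
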